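\documentclass[12pt]{amsart}

\usepackage[all]{xy}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\bfI}{\mathbf I}
\newcommand{\bfP}{\mathbf P}
\newcommand{\bfQ}{\mathbf Q}
\newcommand{\calA}{\mathcal A}
\newcommand{\calB}{\mathcal B}
\newcommand{\calF}{\mathcal F}
\newcommand{\calH}{\mathcal H}
\newcommand{\frakA}{\mathfrak A}
\newcommand{\frakZ}{\mathfrak Z}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\tD}{\widetilde\Delta}
\newcommand{\tW}{\widetilde{\mathrm W}}
\newcommand{\Par}{\operatorname{Par}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Fr}{{\operatorname{Fr}}}

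\begin{document}
\title{A short construction of elements in the depth zero Bernstein center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a split, semisimple, simply connected group and let $F=\Fq((t))$. Extending work of Bezrukavnikov-Kazhdan-Varshavsky, T.-H. Chen showed that every compatible family of classes in the parahoric Hecke categories of $G$ gives a stabilizing system of alternating sums, whose limit produces an element of the depth zero Bernstein center of $G(F)$. We give a short proof, for sheaves and measures at once. The term of a Schubert cell is the average of one fixed element times an explicit product of commuting idempotents, and a single factor of this product accounts for stabilization. We also show that the map to the Bernstein center, and the theorem of Bhattacharya-Chen that it is an isomorphism, require no alternating sums or limits. Both follow from one identity along geodesics in the building.
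\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{The depth zero Bernstein center}
Let $G$ be a split, semisimple, simply connected group over $\Fq$ and let $F=\Fq((t))$. The Bernstein center $Z(G(F))$ has a direct factor $Z^0(G(F))$, the center of the category of depth zero representations. Its stable elements are expected to form the ring of functions on tame Langlands parameters.

With this conjecture in view, Bezrukavnikov, Kazhdan and Varshavsky \cite{BKV} constructed the unit of $Z^0(G(F))$ from $\ell$-adic sheaves on the loop group $LG$. Chen \cite{C} extended their construction to all compatible families of classes in the parahoric Hecke categories. Bhattacharya and Chen \cite{BC1,BC2} then proved that compatible families of measures give the whole of $Z^0(G(F))$. The purpose of this paper is to give a simpler proof of the main results of \cite{C}.

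\subsection{Main results}
Let $\Par$ be the set of parahoric subgroups $\bfP\subset LG$ containing a fixed Iwahori subgroup $\bfI$. Write $\bfP^+$ for the pro-unipotent radical and $r(\bfP)$ for the semisimple rank of $L_\bfP=\bfP/\bfP^+$. Following \cite{C}, put
\[\frakA(LG)=\lim_{\bfP\in\Par}K_0\Big(M\Big(\frac{LG/\bfP^+}{\bfP}\Big)\Big),\]
the transition maps being the Harish-Chandra transforms. For $h\in\frakA(LG)$ let $h_\bfP\in K_0(M(LG))$ be the $!$-pullback of its $\bfP$-component. Let $\Upsilon$ be the directed set of non-empty closed $\bfI$-stable subschemes $Y\subset LG/\bfI$ of finite type, and let $Y_\bfP$ be the image of $Y$ in $LG/\bfP$. Set
\begin{equation}\label{AY}
A^Y_h=\sum_{\bfP\in\Par}(-1)^{r(G)-r(\bfP)}\Av^{Y_\bfP}(h_\bfP)\in K_0(M(LG)),
\end{equation}
where $\Av^{Y_\bfP}$ integrates conjugates over $Y_\bfP$. The definitions are recalled in Section \ref{notations}. The four theorems below are \cite[Theorems 1.1, 1.2, 1.3 and 1.5]{C}, with the supplements proved there; the bijectivity in Theorem \ref{intro 3} is due to \cite{BC1}.

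\begin{thm}[Theorem \ref{stabilization}]\label{intro 1}
Let $h\in\frakA(LG)$. For every $f\in K_0(M(LG))$ the system $\{A^Y_h*f\}_{Y\in\Upsilon}$ stabilizes. Moreover, $A^Y_h*\delta_{\bfP^+}=h_\bfP$ for all $Y$ and $\bfP$.
\end{thm}

Let $z_h(f)$ be the stable value, and let $\frakZ(LG)$ be the algebra of endomorphisms of $K_0(M(LG))$ as a bimodule over itself.

\begin{thm}[Theorem \ref{central}]\label{intro 2}
The operator $z_h$ lies in $\frakZ(LG)$, and $h\mapsto z_h$ is an algebra map $\langle A\rangle:\frakA(LG)\to\frakZ(LG)$.
\end{thm}

Our proof applies at the same time to the Frobenius equivariant versions $\frakA^\Fr(LG)$ and $\frakZ^\Fr(LG)$, and to the algebra $A(G(F))$ of compatible families of measures.

\begin{thm}[Theorem \ref{iso} and Proposition \ref{comparison}]\label{intro 3}
There is an algebra isomorphism $[A]:A(G(F))\to Z^0(G(F))$. It is given by $[A](h)(f)=\lim_YA^Y_h*f$, and the sheaf-function correspondence gives a commutative diagram
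\begin{equation}\label{diagram}
\vcenter{\xymatrix{\frakA^\Fr(LG)\ar[d]\ar[rr]^{\langle A^\Fr\rangle}&&\frakZ^\Fr(LG)\ar[d]\\
A(G(F))\ar[r]^{[A]}&Z^0(G(F))\ar@{^{(}->}[r]&Z(G(F)).}}
\end{equation}
\end{thm}

\begin{thm}[Section \ref{applications}]\label{intro 4}
Let $Z^{st}(L_\bfP(\Fq))$ be the stable center of $L_\bfP(\Fq)$. There is an injective algebra map
\[\Psi:\lim_{\bfP\in\Par}Z^{st}(L_\bfP(\Fq))\to Z^0(G(F)),\]
characterized by the property that $\Psi(\{z_\bfP\})$ acts as $z_\bfP$ on the $\bfP^+(\Fq)$-fixed vectors of every irreducible representation of depth zero.
\end{thm}

The proofs rest on two identities. To state the first, suppose that $G$ is almost simple. The vertices of the fundamental alcove give commuting idempotents $e_\alpha$, indexed by the simple affine roots. We show that the whole family $h$ comes from one element $\hat h$, in the sense that $h_\bfP=\hat h*\delta_{\bfP^+}$ for all $\bfP$. The alternating sum can then be factored:
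\begin{equation}\label{intro product}
A^Y_h=\hat h+\sum_{w\neq1,\ \bfI w\bfI/\bfI\subset Y}\pm\Av_w\Big(\hat h*\prod_{w\alpha<0}e_\alpha*\prod_{w\alpha>0}(1-e_\alpha)\Big),
\end{equation}
where $\Av_w$ integrates conjugates over the cell of $w$. Both assertions of Theorem \ref{intro 1} come down to the vanishing of one factor, which does not involve $h$. Theorem \ref{intro 2} follows by the Bruhat decomposition.

The second identity is
\begin{equation}\label{intro slide}
h_x*e_y=e_x*h_y.
\end{equation}
Here $x,y$ are arbitrary points of the building, $e_x$ is the idempotent of the pro-unipotent radical at $x$, and $h\in A(G(F))$ is extended to the building by conjugation. It shows at once that the operators $h_x$ glue on every depth zero representation. This gives the isomorphism $[A]$ and Theorem \ref{intro 4} without using Theorems \ref{intro 1} and \ref{intro 2}.

\begin{remark}
The proofs in \cite{C} adapt the stabilization argument of \cite[\S4.2]{BKV}. They quote \cite[Lemmas 4.3.1, 4.3.2]{BKV} for centrality, adapt \cite[Corollary 4.1.10]{BKV} for multiplicativity, and quote the projector theorem \cite[Theorem 4.4.1]{BKV} to locate the image. The version for measures is written out in \cite[\S2]{BC1}. We use none of these results, and take from \cite{BKV} only the formalism of sheaves on $LG$.

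We do keep three ideas from these papers: sorting the terms of \eqref{AY} by Schubert cells, the estimates on affine roots \cite[Lemmas 4.2.2, 4.2.3]{BKV}, and the use of $\bfP$-stable $Y$ to prove conjugation invariance. Theorem \ref{intro 1} is in fact equivalent to the cell by cell vanishing, as one sees by adding one cell to $Y$. For that theorem the gain is that \eqref{intro product} replaces the pairwise cancellation of averaged terms, its extension from the unit to general $h$, and the induction on $Y$. For the isomorphism $[A]$, the identity \eqref{intro slide} replaces the entire limit procedure of \cite{BC1,BC2}.
\end{remark}

\begin{remark}
Commuting idempotents attached to vertices, and alternating sums of their products, are the subject of Meyer-Solleveld \cite{MS}; see also \cite{BKV2,BCM}. The inclusion of subgroups behind \eqref{intro slide} goes back to Schneider-Stuhler \cite{SS} and Vign\'eras \cite{V}. Dat \cite{D} and Lanard \cite{La} show that compatible systems of idempotents of the groups $L_\bfP(\Fq)$ are consistent in the sense of \cite{MS}. This is the closest precedent for \eqref{intro slide} that we know.
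\end{remark}

\subsection{Further directions}
Sections \ref{measures} and \ref{applications} use only the building, and apply verbatim to $p$-adic fields. We do not treat the results of \cite{C} on strongly central complexes and epsilon factors.

\subsection{Organization}
Section \ref{notations} fixes notation and records the formal rules of convolution. Section \ref{section stab} proves Theorem \ref{intro 1}. Section \ref{construction} proves Theorems \ref{intro 2} and \ref{intro 3}, and Section \ref{applications} proves Theorem \ref{intro 4}.

\section{Notations}\label{notations}

\subsection{Loop groups}
We work over an algebraically closed field $k$, with $k=\overline{\mathbb F}_q$ whenever Frobenius or $F$ appears. Fix a split maximal torus $T$, and let $C$ be the alcove of $\bfI$ in its apartment. Let $\tW$ be the affine Weyl group. Choose representatives $\dot w$ that are products of elements of standard parahoric subgroups, with $\dot1=1$, and rational when $k=\overline{\mathbb F}_q$.

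Let $\tD=\tD_1\sqcup\dots\sqcup\tD_c$ be the set of simple affine roots, with one component for each simple factor of $G$. As functions on the apartment,
\begin{equation}\label{one}
\sum_{\alpha\in\tD_i}m_\alpha\alpha=1\qquad\text{for certain integers }m_\alpha\geq1.
\end{equation}
A positive affine root is uniquely a non-negative integral combination of the elements of one $\tD_i$; those which occur form its \emph{support}.

If $\bfP$ is the parahoric subgroup of $x\in\overline C$, put $D_\bfP=\{\alpha\in\tD\mid\alpha(x)>0\}$. This identifies $\Par$ with the set of subsets of $\tD$ that meet every component. We have $D_{\bfP\cap\bfQ}=D_\bfP\cup D_\bfQ$ and $r(G)-r(\bfP)=|D_\bfP|-c$.

For $w\in\tW$ put $D_w=\{\alpha\in\tD\mid w\alpha<0\}$. Let $U_w\subset\bfI$ be the product of the one-dimensional root subgroups $U_\beta$ with $\beta>0>w^{-1}\beta$. The element $w$ is the shortest in its coset $w\mathrm W_\bfP$ if and only if $D_w\subset D_\bfP$. In that case $u\mapsto u\dot w\bfP$ is an isomorphism $U_w\simeq\bfI w\bfP/\bfP$.

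For a point $y$ of the apartment and an integer $n\geq0$, let $K_{y,n}\subset LG$ be the Moy-Prasad subgroup of level $n+$. We call a finite intersection $K$ of such groups a \emph{box subgroup}. It is pro-unipotent. By the Iwahori factorization, it is the product, as a scheme, of a congruence subgroup of $L^+T$ and of subgroups $t^{n_a}k[[t]]$ of the root groups of $G$. We call the affine roots $a+m$ with $m\geq n_a$ the \emph{roots of $K$}. The roots of $K_{y,n}$ are the $\beta$ with $\beta(y)>n$. For $x\in\overline C$ the group $K_{x,n}$ is normal in $\bfI$, we have $\dot w^{-1}K_{x,n}\dot w=K_{w^{-1}x,n}$, and $K_{x,0}=\bfP^+$ for the parahoric subgroup $\bfP$ of $x$.

\subsection{Grothendieck groups and Hecke algebras}
We use the categories $M(X)$ of constructible $\Ql$-sheaves (``measures'') on admissible ind-schemes and ind-stacks of \cite[\S\S1--2]{BKV}. We need base change, the K\"unneth formula, the triangle of an open and closed decomposition, and the isomorphism $p_!p^!\simeq\mathrm{id}$ for pro-unipotent morphisms $p$. Grothendieck groups have coefficients in $\Ql$. Algebra maps need not preserve units.

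Throughout, $(\calH,\calA)$ is any one of the pairs
\[\big(K_0(M(LG)),\frakA(LG)\big),\quad\big(K_0(M^\Fr(LG)),\frakA^\Fr(LG)\big),\quad\big(M(G(F)),A(G(F))\big).\]
In the second case all data are defined over $\Fq$. In the third, $M(G(F))$ is the algebra of compactly supported smooth measures, and schemes are replaced by their sets of $\Fq$-points. The product in $\calH$ is convolution, and we often omit the sign $*$. Points $g$ of $LG$ act on $\calH$ by translations $f\mapsto gf$ and $f\mapsto fg$. We write $\delta_Z$ for the class of the dualizing complex of $Z\subset LG$, extended by zero; for measures it is the Haar measure on $Z$ of mass one. Put $e_\bfP=\delta_{\bfP^+}$. An element of $\calH$ is \emph{$\bfI$-equivariant} if it is a $!$-pullback from the adjoint quotient $\frac{LG}{\bfI}$, or, for measures, invariant under conjugation by $\bfI(\Fq)$.

Let $S$ be an admissible scheme, $\mu\in M(S)$, and $g_0,\dots,g_m:S\to LG$ morphisms, where $m\geq1$. For $f_1,\dots,f_m\in\calH$ we denote by
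\begin{equation}\label{integral}
\int_Sg_0f_1g_1\cdots f_mg_m\,\mu\in\calH
\end{equation}
the $!$-pushforward of $\mu\boxtimes f_1\boxtimes\dots\boxtimes f_m$ along $(s,x_1,\dots,x_m)\mapsto g_0(s)x_1g_1(s)\cdots x_mg_m(s)$. This map is admissible, being an automorphism of $S\times LG^m$ followed by a projection. The expression is additive in $\mu$ and linear in each $f_j$. Convolutions and translations may be taken under the integral sign, since pushforwards compose. For measures, \eqref{integral} is the ordinary integral of a locally constant function on a profinite set.

\begin{lemma}\label{rules}
(1) For box subgroups $K,K'$ we have $\delta_K\delta_{K'}=\delta_{KK'}$.

(2) For $f\in\calH$ and $x\in\overline C$ we have $f=\delta_{K_{x,n}}f$ for all large $n$.

(3) If $\xi\in\calH$ is $\bfI$-equivariant and $i:S\to\bfI$, then $i\,\xi$ may be replaced by $\xi\,i$ in any expression \eqref{integral}.
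\end{lemma}
\begin{proof}
For measures these are clear, so consider sheaves. For (1), the multiplication $K\times K'\to KK'$ is a torsor under the pro-unipotent group $K\cap K'$.

For (2), an object $\calF$ lives on an $\bfI$-bi-invariant closed subscheme $Z$. By the definition of $M(Z)$ it is a $!$-pullback from $K\backslash Z$, where $K=K_{x,n}$ and $n$ is large. If $p:K\times Z\to Z$ is the action, then $\delta_K*\calF\simeq p_!p^!\calF\simeq\calF$.

For (3), the two maps along which one pushes forward differ by the automorphism $(s,g)\mapsto(s,i(s)gi(s)^{-1})$ of $S\times LG$. It preserves $\mu\boxtimes\xi$, which is a pullback from $S\times\frac{LG}{\bfI}$.
\end{proof}

\subsection{Compatible families}
An element of $A(G(F))$ is a family of measures $h_\bfP\in M(G(F))$, bi-invariant under $\bfP^+(\Fq)$ and invariant under conjugation by $\bfP(\Fq)$, with $h_\bfQ e_\bfP=h_\bfP$ for $\bfP\subset\bfQ$. For sheaves, the transition map is the Harish-Chandra transform $(p_1)_!p_2^!$, where
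\[\frac{LG/\bfP^+}{\bfP}\stackrel{p_1}\longleftarrow\frac{LG/\bfQ^+}{\bfP}\stackrel{p_2}\longrightarrow\frac{LG/\bfQ^+}{\bfQ}.\]
Multiplication is by convolution in each component. In all three cases, for $h,h'\in\calA$ and $\bfP\subset\bfQ$,
\begin{equation}\label{family}
h_\bfQ e_\bfP=h_\bfP=e_\bfP h_\bfP,\qquad(hh')_\bfP=h_\bfP h'_\bfP.
\end{equation}
Indeed, by base change to $LG$, the Harish-Chandra transform and the convolution become pushforwards along the multiplication maps from $LG\times^{\bfQ^+}\bfP^+$ and $LG\times^{\bfP^+}LG$. The twisted products may be replaced by direct products, as $\bfQ^+$ and $\bfP^+$ are pro-unipotent. Finally, $e_\bfP h_\bfP=h_\bfP e_\bfP$ by Lemma \ref{rules}(3) with $S=\bfP^+$.

\subsection{Averaging functors}\label{averaging}
Let $Z\subset LG/\bfP$ be locally closed of finite type, with constant sheaf $1_Z$, and consider
\[LG/\bfP\times\frac{LG}{\bfP}\stackrel{p}\longleftarrow LG\times^\bfP LG\stackrel{a}\longrightarrow LG,\qquad a(g,x)=gxg^{-1}.\]
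One defines $\Av^Z(h_\bfP)=a_!p^!(1_Z\boxtimes\tilde h_\bfP)$, where $\tilde h_\bfP$ is the $!$-pullback to $\frac{LG}{\bfP}$ of the $\bfP$-component of $h$. For measures, $\Av^Z(h_\bfP)=\sum_{g\in Z}gh_\bfP g^{-1}$. Directly from the definition, $\Av^Z(h_\bfP)$ is additive in $Z$, it is $\bfI$-equivariant if $Z$ is $\bfI$-stable, and $g\Av^Z(h_\bfP)g^{-1}=\Av^{gZ}(h_\bfP)$. In particular $A^Y_h$ is $\bfI$-equivariant. Put
\[\Av_w(f)=\int_{U_w}u\dot w\,f\,\dot w^{-1}u^{-1}\,1_{U_w},\]
where $1_{U_w}$ means the counting measure in the third case. If $D_w\subset D_\bfP$, the map $u\mapsto u\dot w$ trivializes $LG\times^\bfP LG$ over $Z=\bfI w\bfP/\bfP$, and so $\Av^Z(h_\bfP)=\Av_w(h_\bfP)$.

\section{Stabilization theorem}\label{section stab}

\subsection{Commuting idempotents}
For a non-empty subset $D\subset\tD$ put
\[N_D=\bigcap_{D_\bfP\supset D}\bfP^+,\qquad e_D=\delta_{N_D},\qquad e_\alpha=e_{\{\alpha\}}.\]
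Then $e_{D_\bfP}=e_\bfP$; if $G$ is almost simple, the $N_D$ are just the groups $\bfP^+$. All $N_D$ are box subgroups, normal in $\bfI$, with the same torus factor. The roots of $N_D$ are the positive affine roots whose support meets $D$ or is a whole component.

\begin{lemma}\label{absorb}
Let $\emptyset\neq D\subset D'$, and let $K$ be a box subgroup such that every root of $N_{D'}$ is a root of $N_D$ or of $K$. Then $e_{D'}\delta_K=e_D\delta_K$.
\end{lemma}
\begin{proof}
Each factor in the Iwahori factorization of $N_{D'}$ lies in $N_D$ or in $K$. As $N_D$ is normal in $N_{D'}$, we get $N_{D'}K=N_DK$. Apply Lemma \ref{rules}(1).
\end{proof}

Taking $D'=D\cup E$ and $K=N_E$ gives $e_De_E=e_{D\cup E}$. Thus the $e_\alpha$ are commuting idempotents, and $e_D=\prod_{\alpha\in D}e_\alpha$. For $w\in\tW$ put
\[\theta_w=\sum_{D_\bfP\supset D_w}(-1)^{r(G)-r(\bfP)}e_\bfP.\]
Adjoin a unit to $\calH$ and write $D_i=D_w\cap\tD_i$. Expanding the products below shows that
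\begin{equation}\label{theta}
\theta_w=\prod_{i=1}^c\theta_{w,i},\qquad
\theta_{w,i}=\begin{cases}
1-\prod_{\alpha\in\tD_i}(1-e_\alpha)&\text{if }D_i=\emptyset,\\[3pt]
(-1)^{|D_i|-1}\,e_{D_i}\prod_{\alpha\in\tD_i\setminus D_i}(1-e_\alpha)&\text{if }D_i\neq\emptyset.
\end{cases}
\end{equation}

\subsection{The product formula}
Write $w\in Y$ if $\bfI w\bfI/\bfI\subset Y$.

\begin{lemma}\label{product}
Let $h\in\calA$ and put $\hat h=\sum_\bfQ(-1)^{r(G)-r(\bfQ)}h_\bfQ$. Then, for all $\bfP\in\Par$ and $Y\in\Upsilon$,
\[h_\bfP=\hat he_\bfP=\hat h\theta_1e_\bfP\qquad\text{and}\qquad A^Y_h=\sum_{w\in Y}\Av_w(\hat h\theta_w).\]
\end{lemma}
\begin{proof}
Since $D_\bfP$ meets every component, \eqref{theta} gives $\theta_1e_\bfP=e_\bfP$. For any $\bfP,\bfQ$ the element $h_\bfQ e_\bfP=h_\bfQ e_\bfQ e_\bfP=h_{\bfP\cap\bfQ}$ is symmetric in $\bfP$ and $\bfQ$. Summing over $\bfQ$ with signs, we get $\hat he_\bfP=h_\bfP\theta_1=h_\bfP e_\bfP\theta_1=h_\bfP$.

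Since $Y$ is closed, it contains with each $w$ the shortest element of $w\mathrm W_\bfP$. So $Y_\bfP$ is the disjoint union of the cells $\bfI w\bfP/\bfP$ with $w\in Y$ and $D_w\subset D_\bfP$. By Section \ref{averaging},
\begin{equation}\label{cells}
A^Y_h=\sum_{w\in Y}\ \sum_{D_\bfP\supset D_w}(-1)^{r(G)-r(\bfP)}\Av_w(h_\bfP).
\end{equation}
Now substitute $h_\bfP=\hat he_\bfP$.
\end{proof}

\subsection{Stabilization}

\begin{thm}\label{stabilization}
Let $h\in\calA$.

(1) For every $f\in\calH$ the system $\{A^Y_hf\}_{Y\in\Upsilon}$ stabilizes.

(2) For every $\bfP\in\Par$ and $Y\in\Upsilon$ we have $A^Y_he_\bfP=h_\bfP$.
\end{thm}

Both parts follow from the next lemma.

\begin{lemma}\label{vanishing}
Let $x\in\overline C$, $n\geq0$, $w\in\tW$ and $y=w^{-1}x$. Suppose that $\alpha(y)>n$ for some $\alpha$ in a component $\tD_i$ that meets $D_w$. Then $\Av_w(\xi\theta_w)\,\delta_{K_{x,n}}=0$ for every $\xi\in\calH$.
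\end{lemma}
\begin{proof}
By Lemma \ref{rules}(3), the element in question is $\Av_w(\xi\theta_w\delta_{K_{y,n}})$. Put $D=D_w\cap\tD_i$. The number $\gamma(y)=(w\gamma)(x)$ is $\leq0$ for $\gamma\in D$ and $\geq0$ for $\gamma\in\tD_i\setminus D$. Hence $\alpha\notin D$, and by \eqref{theta} the element $\theta_w$ has the factor $e_D(1-e_\alpha)=e_D-e_{D\cup\{\alpha\}}$.

If $\beta$ is a root of $N_{D\cup\{\alpha\}}$ and not of $N_D$, its support contains $\alpha$ and lies in $\tD_i\setminus D$. So $\beta(y)\geq\alpha(y)>n$, and $\beta$ is a root of $K_{y,n}$. By Lemma \ref{absorb}, the factor kills $\delta_{K_{y,n}}$.
\end{proof}

\subsubsection*{Proof of Theorem \ref{stabilization}}
(1) Choose $x\in\overline C$ and $n\geq1$ with $f=\delta_{K_{x,n}}f$. By \eqref{one}, the region where all simple affine roots are $\leq n$ is bounded. So for $w$ outside a finite set $\Sigma$, the point $y=w^{-1}x$ satisfies $\alpha(y)>n$ for some $\alpha\in\tD$. As $\alpha(y)>1$, \eqref{one} forces $\gamma(y)<0$ for some $\gamma$ in the component of $\alpha$, and then $\gamma\in D_w$. By Lemmas \ref{product} and \ref{vanishing},
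\[A^Y_hf=\sum_{w\in\Sigma}\Av_w(\hat h\theta_w)f\]
for every $Y$ that contains the cells of $\Sigma$.

(2) Choose $x\in\overline C$ with $K_{x,0}=\bfP^+$. If $w\neq1$, some component meets $D_w$, and by \eqref{one} it contains an $\alpha$ with $\alpha(w^{-1}x)>0$. By Lemma \ref{vanishing} with $n=0$, only $w=1$ contributes to $A^Y_he_\bfP$. Its contribution is $\hat h\theta_1e_\bfP=h_\bfP$.\qed

\section{Construction of elements in depth zero Bernstein centers}\label{construction}

\subsection{A map from $\frakA(LG)$ to $\frakZ(LG)$}
For $h\in\calA$ define a linear operator on $\calH$ by $z_h(f)=\lim_YA^Y_hf$.

\begin{thm}\label{central}
(1) The operator $z_h$ commutes with every operator of the form $\Theta(f)=\int_Sg_0fg_1\,\mu$. In particular, it commutes with left and right convolutions and with the operators $\Av_w$.

(2) For $h,h'\in\calA$ we have $z_h\circ z_{h'}=z_{hh'}$.
\end{thm}
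\begin{proof}
(1) Let $g$ be a point of some $\bfP\in\Par$. The $\bfP$-stable $Y$ are cofinal in $\Upsilon$, and for them $gA^Y_hg^{-1}=A^Y_h$. Hence $z_h(gf)=gz_h(f)$ for all $f$. The same then holds for $g=\dot w$, which is a product of such points.

Now consider $\Theta$. Stratify $S$ by the preimages under $g_0$ of the Bruhat cells $\bfI w\bfI\simeq U_w\times\bfI$, of which finitely many are non-empty. By additivity in $\mu$ we may assume that $g_0=u\dot wi$ with $u,i:S\to\bfI$. Fix $f$, choose $K=K_{x,n}$ with $x\in\overline C$ and $f=\delta_Kf$, and define a linear operator on $\calH$ by
\[R(\xi)=\int_Su\,\xi\,i\,f\,g_1\,\mu.\]
Both $A^Y_h$ and $\delta_K$ are $\bfI$-equivariant, so by Lemma \ref{rules}(3) they can be moved past $u$ and $i$:
\begin{align*}
\Theta(A^Y_hf)&=\int_Su\dot wi\,A^Y_h\,\delta_K\,f\,g_1\,\mu=R(\dot wA^Y_h\delta_K),\\
A^Y_h\,\Theta(f)&=\int_SA^Y_h\,u\dot wi\,\delta_K\,f\,g_1\,\mu=R(A^Y_h\dot w\delta_K).
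\end{align*}
For large $Y$ the left hand sides are $\Theta(z_h(f))$ and $z_h(\Theta(f))$. The right hand sides are $R(\dot wz_h(\delta_K))$ and $R(z_h(\dot w\delta_K))$, which agree by the first paragraph.

(2) By Theorem \ref{stabilization}(2) and \eqref{family}, we have $z_h(h'_\bfP)=z_h(e_\bfP)h'_\bfP=(hh')_\bfP$. As $z_h$ commutes with $\Av_w$, formula \eqref{cells} gives $z_h(A^Y_{h'})=A^Y_{hh'}$. Convolve with $f$ on the right and take $Y$ large.
\end{proof}

This proves Theorem \ref{intro 2} and its two variants. Part (1) also shows that $z_h$ commutes with the two-sided action of all of $K_0(M(LG\times LG))$.

\subsection{The algebra $A(G(F))$}\label{measures}
This subsection does not use Theorems \ref{stabilization} and \ref{central}. Let $\calB$ be the building of $G(F)$. For $x\in\calB$ let $G_x$ be the parahoric subgroup, $G_x^+$ its pro-unipotent radical, and $e_x=\delta_{G_x^+}$. As $G$ is simply connected, $G_x$ is the stabilizer of $x$, and every orbit in $\calB$ meets $\overline C$ exactly once. So $h\in A(G(F))$ extends uniquely to a family $\{h_x\}_{x\in\calB}$ with $h_{gx}=gh_xg^{-1}$, and with $h_x=h_\bfP$ when $G_x=\bfP(\Fq)$.

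\begin{lemma}\label{slide}
For all $x,y\in\calB$ we have $h_xe_y=e_xh_y$.
\end{lemma}
\begin{proof}
Call two points \emph{incident} if one lies in the closure of the facet of the other. If $x$ lies in the closure of the facet of $y$, then $G_x^+\subset G_y^+\subset G_x$, and all of $h_xe_y$, $e_yh_x$, $e_xh_y$, $h_ye_x$ are equal to $h_y$. So the lemma holds for incident points.

Next let $z$ lie on the geodesic $[x,y]$. Choose an apartment containing $x$ and $y$, and a system of positive roots that are non-negative on the vector $x-y$. In the corresponding Iwahori factorization of $G_z^+$, the positive root factors and the torus factor lie in $G_x^+$, and the negative root factors lie in $G_y^+$. Thus $G_z^+\subset G_x^+G_y^+$, and hence $e_xe_ze_y=e_xe_y$.

Choose points $x=x_0,x_1,\dots,x_m=y$ in order along $[x,y]$, with consecutive points incident. By the preceding paragraph $e_{x_0}e_{x_1}\cdots e_{x_m}=e_xe_y$. Therefore
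\[h_xe_y=h_{x_0}e_{x_1}\cdots e_{x_m}=e_{x_0}h_{x_1}e_{x_2}\cdots e_{x_m}=\dots=e_{x_0}\cdots e_{x_{m-1}}h_{x_m}=e_xh_y.\qedhere\]
\end{proof}

We recall the definition of $Z^0(G(F))$. An irreducible representation has depth zero if some $e_x$ acts on it non-trivially. The category of smooth representations is the direct sum $\Rep^0\oplus\Rep^{>0}$ of those whose irreducible subquotients all have depth zero and those whose irreducible subquotients all have positive depth \cite{Be,MP}. Its center $Z(G(F))$ is also the algebra of bimodule endomorphisms of $M(G(F))$, and $Z^0(G(F))$ consists of the elements that vanish on $\Rep^{>0}$.

The functors $V\mapsto e_xV$ are exact, so $V\in\Rep^{>0}$ if and only if $e_xV=0$ for all $x$. Applying this to a quotient and to a subrepresentation, we see that
\begin{equation}\label{generate}
V=\sum_xe_xV\qquad\text{and}\qquad\bigcap_x\ker(e_x|_V)=0\qquad\text{for }V\in\Rep^0.
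\end{equation}

\begin{thm}\label{iso}
For $h\in A(G(F))$ there is a unique element $[A](h)\in Z^0(G(F))$ that acts as $h_x$ on $e_xV$ for all $x\in\calB$ and all smooth $V$. The map $[A]:A(G(F))\to Z^0(G(F))$ is an algebra isomorphism, with inverse $z\mapsto\{z(e_\bfP)\}_{\bfP\in\Par}$.
\end{thm}
\begin{proof}
Let $V\in\Rep^0$. Write $v\in V$ as $\sum_je_{x_j}v_j$, and put $[A](h)v=\sum_jh_{x_j}v_j$. By Lemma \ref{slide},
\[e_y\sum_jh_{x_j}v_j=h_y\sum_je_{x_j}v_j=h_yv\qquad\text{for all }y\in\calB.\]
By \eqref{generate}, the vector $[A](h)v$ therefore depends only on $v$. The formula shows that $[A](h)$ commutes with $G(F)$ and with morphisms of representations. Extended by zero on $\Rep^{>0}$, it is the required element, and it is unique by \eqref{generate}. Uniqueness shows that $[A]$ is an algebra map.

Taking $V=M(G(F))$ gives $[A](h)(e_\bfP)=h_\bfP$. Conversely, let $z\in Z^0(G(F))$. As $z$ is a bimodule endomorphism, the measures $h_\bfP=z(e_\bfP)$ form an element $h\in A(G(F))$, and $z$ acts on $e_xV$ as $z(e_x)=h_x$. Hence $z=[A](h)$.
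\end{proof}

\subsection{The sheaf-function correspondence}
The trace of Frobenius gives an algebra map $K_0(M^\Fr(LG))\to M(G(F))$, $f\mapsto[f]$, compatible with $!$-pushforwards \cite[\S3.4]{BKV}. It sends $g\delta_K$ to $g\delta_K$, so it is surjective. By \eqref{family} it induces the left vertical arrow $h\mapsto[h]$ of \eqref{diagram}. An element $z\in\frakZ^\Fr(LG)$ preserves its kernel, because $z(f)=z(\delta_K)f$ when $f=\delta_Kf$. Hence $z$ descends to $M(G(F))$, and this defines the right vertical arrow.

\begin{prop}\label{comparison}
For $h\in A(G(F))$ we have $z_h=[A](h)$. The diagram \eqref{diagram} commutes.
\end{prop}
\begin{proof}
By Theorem \ref{central}, $z_h\in Z(G(F))$. It acts on any given vector as $A^Y_h$ for large $Y$. Since $A^Y_h$ is a linear combination of the measures $h_x=h_xe_x$, it kills $\Rep^{>0}$. So $z_h\in Z^0(G(F))$. As $z_h(e_\bfP)=h_\bfP$, Theorem \ref{iso} gives $z_h=[A](h)$.

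For $h\in\frakA^\Fr(LG)$, formula \eqref{cells} and the trace formula give $[A^Y_h]=A^Y_{[h]}$. Hence $[z_h(f)]=z_{[h]}([f])$ for all $f$.
\end{proof}

This completes the proof of Theorem \ref{intro 3}.

\section{Applications}\label{applications}

\subsection{Stable centers of finite reductive groups}
Deligne-Lusztig theory \cite{DL} attaches to each irreducible representation of $L_\bfP(\Fq)$ a parameter in the set $(\hat T/\!/\mathrm W_\bfP)^{[q]}$ of semisimple classes of the dual group fixed by $s\mapsto s^q$. The stable center $Z^{st}(L_\bfP(\Fq))$ consists of the central elements of the group algebra whose scalar on an irreducible representation depends only on its parameter. It is thus the algebra of functions on this set. For $\bfP\subset\bfQ$, the transition map in Theorem \ref{intro 4} is the pullback along
\begin{equation}\label{transfer}
(\hat T/\!/\mathrm W_\bfP)^{[q]}\to(\hat T/\!/\mathrm W_\bfQ)^{[q]}.
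\end{equation}
We use the following standard fact (\cite{Lu}; see \cite[Proposition 15.7]{CE}). If an irreducible representation of $L_\bfP(\Fq)$ has parameter $s$, then every irreducible constituent of its parabolic induction to $L_\bfQ(\Fq)$ has as parameter the image of $s$ under \eqref{transfer}. Compatible families built from Deligne-Lusztig parameters appear also in \cite{La,BC1}.

\subsubsection*{Proof of Theorem \ref{intro 4}}
Let $z=\{z_\bfP\}$ lie in the limit. Identify the group algebra of $L_\bfP(\Fq)$ with the algebra of $\bfP^+(\Fq)$-invariant measures on $\bfP(\Fq)$, and let $h_\bfP$ correspond to $z_\bfP$.

For $\bfP\subset\bfQ$, both $h_\bfQ e_\bfP$ and $h_\bfP$ lie in the group algebra of $L_\bfQ(\Fq)$. Let $\pi$ be an irreducible representation of this group. Both elements kill $(1-e_\bfP)\pi$. The space $e_\bfP\pi$ is the parabolic restriction of $\pi$. By Frobenius reciprocity and the fact above, $z_\bfP$ acts on each of its constituents by the scalar of $z_\bfQ$ on $\pi$. Hence $h_\bfQ e_\bfP=h_\bfP$.

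Thus $z\mapsto h$ is an injective algebra map to $A(G(F))$. By Theorem \ref{iso}, $\Psi(z)=[A](h)$ is an injective algebra map with the stated property. The property characterizes $\Psi$, because an element of the Bernstein center is determined by its action on irreducible representations \cite{Be}.\qed

\end{document}
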